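# Exact entanglement echo and a selection rule for dynamical entanglement transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the entanglement echo of a quenched two-band topological chain in the thermodynamic limit. For almost every quench and time, its rate function equals the Loschmidt rate plus an explicit term fixed by the nearest complex singularity of the logarithm of the Loschmidt amplitude. This term is present precisely when the number of past entanglement level crossings and the number of past Loschmidt critical times differ in parity. We prove that crossings occur only in quenches from the trivial to the topological phase, where they recur forever at temperature-independent times. The solution gives the height of the jumps at entanglement-type transitions. It also shows that the Loschmidt cusps cancel exactly in these quenches and survive in the reverse ones.

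---

*Introduction–* Dynamical quantum phase transitions are singularities in time of the Loschmidt rate of a closed system [1,2]. Pöyhönen and Ojanen extended the notion to subsystems through the entanglement echo, the overlap between the entanglement ground states before and after a quench [3]. In finite chains they found numerically two kinds of behaviour. Quenches into the trivial phase reproduce the Loschmidt cusps (bulk type), while quenches into the topological phase produce jumps at other times (entanglement type).

The jumps accompany crossings in the entanglement spectrum [4]. Such crossings have been classified for flat bands [5], and their stability under dispersion has been analysed [6]. Numerical studies find no general correspondence between crossings and Loschmidt critical times [7,8], and the two rate functions can differ markedly [9]. Overlaps of Schmidt states also enter the matrix-product description of Loschmidt cusps [10]. To our knowledge, the thermodynamic limit of the entanglement echo has not been calculated for dispersive bands.

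In the present work we calculate it for the one-dimensional model of Ref. [3]. We obtain i) a complete classification of the quenches that produce crossings, ii) a selection rule linking crossings to Loschmidt critical times, and iii) a closed formula for the rate function.

The closest earlier mechanism concerns the Loschmidt echo of *open* chains. There the Loschmidt matrix has boundary zero modes [11,12], each of which adds its inverse localization length to the return rate [13]. The same mechanism operates here, but the boundary operator is a spectral projection that jumps at times invisible to the bulk. We determine how many boundary modes it has, find their exact decay rate, and exclude accidental modes and cancellations. Full proofs are in the supplemental information (SI).

*Entanglement echo–* We consider the infinite chain with $\mathbf d(k)=(\sin k,0,m-\cos k)$, which is topological for $|m|<1$. A constant spin rotation brings it to the form

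$$H=\begin{pmatrix}0&m-z\\ m-z^{-1}&0\end{pmatrix},\qquad z=e^{ik}.\tag{1}$$

The chain is prepared at half filling and temperature $T\ge0$. It is then quenched from $m_i$ to $m_f$, with $|m_i|,|m_f|\neq1$. Write

$$\epsilon=|\mathbf d^i|,\qquad E=|\mathbf d^f|,\qquad D=\mathbf d^i\cdot\mathbf d^f=1+m_im_f-(m_i+m_f)\cos k,$$

$$Q_t=e^{-iH_ft}\,\frac{H_i}{\epsilon}\,e^{iH_ft},\qquad b_t=\tanh\Big(\frac{\epsilon}{2T}\Big)Q_t .$$

Let $b_{t,\ell}$ be the restriction of $b_t$ to a subsystem $A$ of $\ell$ cells. The entanglement levels $\xi$ are the eigenvalues of $(1-b_{t,\ell})/2$, and the entanglement ground state fills the modes with $\xi>\frac12$ [14]. The overlap of two Slater determinants is, in modulus, the product of the cosines of their principal angles. The echo therefore obeys

$$|\mathcal E(t)|^2=|\det X_\ell|,\qquad X_\ell=\tfrac12\big(\operatorname{sgn}b_{0,\ell}+\operatorname{sgn}b_{t,\ell}\big).\tag{2}$$

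For $|m_i|<1$ the entanglement ground state becomes fourfold degenerate. In that case we use the overlap of degenerate subspaces proposed in Ref. [3], in the form $|\mathcal E|^2=\frac14\operatorname{Tr}\mathbb P_0\mathbb P_t$, where $\mathbb P_t$ projects on the four states. The rate function is

$$\Gamma(t)=\liminf_{\ell\to\infty}\big[-\ell^{-1}\ln|\mathcal E(t)|^2\big].$$

We compare it with the ground-state Loschmidt rate [1,2],

$$\lambda(t)=-\int\frac{dk}{2\pi}\ln|\mathcal L_k|^2,\qquad \mathcal L_k=\cos Et+i\frac{D}{\epsilon E}\sin Et.\tag{3}$$

When the quench changes the phase, $D$ vanishes at a momentum $k_*$, and $\lambda$ has cusps at

$$t^L_n=\frac{(n-\frac12)\pi}{E_*},\qquad E_*^2=E(k_*)^2=(1-m_f^2)\frac{m_i-m_f}{m_i+m_f}.$$

*Dynamical entanglement transitions–* Our first result decides when the entanglement ground state changes abruptly (Sec. II of the SI).

**Theorem 1.** *At every temperature, the following holds in the limit $\ell\to\infty$.*

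*(a) If $|m_i|<1$, exactly two levels lie at $\xi=\frac12$ at all times.*

*(b) If $|m_i|>1$ and $|m_f|>1$, no level ever reaches $\xi=\frac12$.*

*(c) If $|m_i|>1>|m_f|$, levels reach $\xi=\frac12$ at an infinite sequence of isolated times $t_1<t_2<\cdots$. At each of them exactly four levels cross, with nonzero velocity. The $t_n$ are independent of $T$, analytic in $(m_i,m_f)$, and satisfy $t_n<2\pi n/\min(E_*^2,1-m_f^2)$.*

In case (c), define $\nu(t)\in\{0,1\}$ and $\kappa(t)$ by

$$\nu\equiv\#\{n:t_n<t\}+\#\{n:t_n^L<t\}\pmod 2,\qquad \kappa=\min\big(|\operatorname{Im}k_0|,\ \ln|m_i|\big).\tag{4}$$

Here $k_0(t)$ is the zero of $\mathcal L_k(t)$ nearest to the real axis within the strip $|\operatorname{Im}k|<\ln|m_i|$. If the strip contains no zero, $\kappa=\ln|m_i|$. In cases (a) and (b) we set $\nu=0$.

**Theorem 2.** *At $T=0$ and for almost every $(m_i,m_f,t)$,*

$$\boxed{\ \Gamma(t)=\lambda(t)+4\,\nu(t)\,\kappa(t)\ }\tag{5}$$

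*For the same parameters, (5) holds at almost every $T>0$, provided that $\nu=0$ or $\kappa<\ln|m_i|$. In case (c), the inequality $\Gamma\ge\lambda+4\nu\kappa$ holds for every quench, every temperature and every $t\notin\{t_n,t_n^L\}$.*

In (5) the lower limit defining $\Gamma$ is a true limit, except possibly when $\nu=1$ and two singularities with different $\cos k$ tie for the minimum in (4).

The extra term expresses a selection rule. When $\nu=1$, each end of $A$ carries one mode that is empty in the initial entanglement ground state and filled in the instantaneous one, and another for which the reverse holds. The two states then overlap only through tunnelling across $A$. Each of the four modes costs a factor $e^{-\kappa\ell}$ in $|\mathcal E|^2$.

*Jumps and cusps–* For quenches from the topological to the trivial phase, $\Gamma=\lambda$. This proves the bulk-type behaviour observed in Ref. [3]. In the opposite direction, the function (5) jumps at $t_n$ by

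$$|\Delta\Gamma_n|=4\kappa(t_n)\le4\ln|m_i|.\tag{6}$$

The jump therefore survives the thermodynamic limit unless $t_n$ is itself a Loschmidt time. For a weakly dispersive final band and fixed $n$ and $m_i$, Sec. II of the SI gives

$$t_n^L-t_n=\big(n-\tfrac12\big)\frac{\pi m_f}{2m_i}+O(m_f^2),\qquad |\Delta\Gamma_n|=(2n-1)\pi\Big|\frac{m_f}{m_i}\Big|+O(m_f^2).\tag{7}$$

This explains the sign change of the shift at $m_f=0$ reported in Ref. [3].

In these quenches the Loschmidt cusps disappear. Near $t_n^L$, the amplitude $\mathcal L_k$ is $\cos k-\cos k_0(t)$ times a nonvanishing analytic factor, and $x=\operatorname{Im}k_0(t)$ changes sign linearly. Jensen's formula gives $\lambda=\lambda_{\rm reg}-2|x|$ with $\lambda_{\rm reg}$ analytic. Choose the sign of $k_0$ so that $x>0$ where $\nu=0$. Then (5) equals $\lambda_{\rm reg}-2x$ on both sides. It is thus analytic through every Loschmidt time that is not also a crossing time.

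The results also apply to the momentum-resolved echo of the Chern insulator of Ref. [3] at $k_y=0$ and $k_y=\pi$. There the model reduces to (1) with masses $m-1$ and $m+1$. Of these two momenta, only $\pi$ has crossings in the quench $0.5\to-0.5$, and only $0$ has them in the reverse quench.

*Observable consequences–* The crossing times can be located by counting particles, because $|\langle(-1)^{N_A}\rangle|=|\det b_{t,\ell}|$. At $T=0$, the Szegő–Widom theorem [16] gives the limit $\det(Q_{t,L}^2)$, where $Q_{t,L}$ is the restriction of $Q_t$ to a half-line. In case (c) this vanishes only at the $t_n$, and does so as $(t-t_n)^4$. The subsystem parity thus supplies the only ingredient of (5) that is not contained in the Loschmidt amplitude.

*Conclusion and outlook–* Entanglement-type and bulk-type transitions are the two cases of a single exact formula. Entanglement crossings and Loschmidt cusps occur at different times, but they flip the same parity, and that parity decides whether the two rate functions agree. Our proofs cover uniform quenches of the free chain (1), and (5) may fail on a parameter set of measure zero. When $T>0$, $\nu=1$ and $\kappa=\ln|m_i|$, we have proved only the lower bound. Interacting chains and generic transverse momenta in two dimensions remain open.

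---

# SUPPLEMENTAL INFORMATION

## I. Entanglement ground state near a boundary

### A. Conventions

Cell $n$ contains the sites $j=2n$ and $j=2n+1$. A sequence of spinors $v_n$ is identified with $v(z)=\sum_nv_nz^n$, and $\int_k$ means $\int dk/2\pi$.

The projections $\chi_L,\chi_R,\chi_<,\chi_>$ select the cells $n\ge0$, $n<\ell$, $n<0$ and $n\ge\ell$, and $\chi=\chi_L\chi_R$. The subscripts $L,R,<,\ell$ denote restrictions of translation-invariant operators. For each restriction we set $S_{t,\bullet}=\operatorname{sgn}b_{t,\bullet}$ and $X_\bullet=(S_{0,\bullet}+S_{t,\bullet})/2$. The bulk symbol $a=(Q_0+Q_t)/2$ is traceless and satisfies

$$a^2=-\det a=\mathcal L\,\mathcal L^-,$$

where $\mathcal L^-$ is $\mathcal L$ with $\epsilon\to-\epsilon$. For real $k$, $\mathcal L^-=\bar{\mathcal L}$.

Two antiunitary maps anticommute with $H_{i,f}$, with $Q_t$, and with each other:

$$(\mathcal Cv)_n=\sigma_z\bar v_n,\qquad(\mathcal Rv)_n=i\sigma_y\bar v_{-n}.$$

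The map $\mathcal R$ sends site $j$ to $1-j$. On the unit circle, $(\mathcal Rv)^\dagger x=-\det[v,x]$. The unitary $(-1)^n\sigma_z$ reverses both masses, so for trivial initial states we take $m_i>1$.

We use a standard fact about *semi-Fredholm* operators, meaning those with closed range and finite-dimensional kernel. Their kernel dimension cannot increase under a small perturbation. In an analytic family, the set where it exceeds a given value is an analytic subset. On a connected parameter domain, that set is either everything or of measure zero.

### B. Finite sections

The following is a form of the splitting theorem for Toeplitz matrices.

**Lemma 1.** *Let $M_\ell=\chi(A+K_L+K_R)\chi+o(1)$ in norm, with all terms Hermitian. Let $A$ have a continuous invertible symbol, and let $K_L,K_R$ be compact operators attached to the two ends. Let $p$ be the total kernel dimension of $A_L+K_L$ and $A_R+K_R$. Then exactly $p$ eigenvalues of $M_\ell$ tend to zero. The others stay bounded away from zero, and their product has modulus $\exp[\ell\int_k\ln|\det A|+o(\ell)]$.*

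*Proof.* The truncated kernel vectors give $p$ small eigenvalues. Suppose that unit vectors $x_\ell$ orthogonal to them had $M_\ell x_\ell\to0$ along a subsequence. Split $x_\ell$ into left and right parts with a cutoff of slope $O(1/\ell)$, whose commutator with $M_\ell$ tends to zero. Each part is asymptotically annihilated by a Fredholm half-line operator and orthogonal to its kernel. Both parts therefore tend to zero, which is a contradiction.

The last statement is Szegő's first limit theorem, since compact terms do not change the limiting eigenvalue distribution. ∎

### C. Exponential estimates

Let $m_i>1$, assume that $b_L=b_{t,L}$ is invertible, and fix $0<\eta<\ln m_i$. For real $s$ put $B=b-is$. Let $G,G_L,G_R,G_\ell$ be the inverses of $B$ and of its restrictions. Then $S_\bullet=\frac1\pi\int G_\bullet\,ds$, with a principal value at infinity.

In the annulus $|\ln|z||<\ln m_i$ we have $\operatorname{Re}\epsilon>0$. Hence $\det B=-\tanh^2(\epsilon/2T)-s^2$ does not vanish there.

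By the Gohberg–Krein theorem [16], invertibility of $B_L$ gives a factorization $B=B_-B_+$. The factors $B_+$ and $B_-$ are analytic and invertible inside and outside the unit circle, respectively, and $G_L=B_+^{-1}\chi_LB_-^{-1}$. Both factors extend invertibly through the annulus. Since $G-G_L=B_+^{-1}\chi_<B_-^{-1}$, for $n,n'\ge0$ we get

$$|G(n,n')|\le\frac{Ce^{-\eta|n-n'|}}{1+|s|},\qquad|(G_L-G)(n,n')|\le\frac{Ce^{-\eta(n+n')}}{1+s^2}.\tag{S1}$$

The decay at large $s$ follows from the Neumann series. Direct multiplication gives

$$B_\ell\,\chi(G_L+G_R-G)\chi=\chi-\chi b\chi_>(G_L-G)\chi-\chi b\chi_<(G_R-G)\chi .$$

The last two terms are $O(e^{-\eta\ell}/(1+s^2))$. Inverting and integrating over $s$, we find

$$X_\ell=\chi(a+K_L+K_R)\chi+O(e^{-\eta\ell}).\tag{S2}$$

Here $K_L=X_L-a_L$ has entries $O(e^{-\eta(n+n')})$, and $K_R$ is its counterpart at the right end.

## II. Critical times of entanglement transitions

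By Lemma 1 and the reflection $\mathcal R$, the levels near $\xi=\frac12$ are given by two copies of the small eigenvalues of $b_{t,L}$. Write $\tanh(\epsilon/2T)=|p(z)|^2$, with $p$ analytic and nonzero in the closed disc. Then $b_{t,L}=p_L^\dagger Q_{t,L}\,p_L$, where $p_L$ is invertible and independent of $t$. Kernel dimensions and the linearity of crossings are therefore independent of $T$, and it suffices to study $Q_t$.

### A. At most two zero modes

The argument resembles that of the Sturm–Hurwitz theorem. Let $x\ne0$ be a zero mode of $Q_t$ restricted to the sites $j\ge j_0$, so that $Q_tx$ is supported on $j<j_0$. Let $\Delta$ be the distance between the supports of $x$ and $Q_tx$.

The anticommutator $\{Q_t,H_f\}=2D/\epsilon$ is conserved. Hence

$$\operatorname{Re}\langle Q_tx,DH_fx\rangle=\int_k\frac{D^2}{\epsilon}|x|^2>0 .$$

The operator $DH_f$ has a range of three sites, so $\Delta\le3$. If $D$ has constant sign, the same argument with $H_f$ in place of $DH_f$ gives $\Delta\le1$.

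Now take two zero modes $x$ and $y$. The function $x^\dagger Q_ty$ of $k$ has only negative harmonics. It equals $(Q_tx)^\dagger y$, which has only positive harmonics, so it vanishes. Thus $x(k)$ and $y(k)$ span a null subspace of a nondegenerate form on $\mathbb C^2$, and $\det[x,y]=0$.

Comparing lowest powers of $z$ shows that all zero modes start on the same sublattice. A kernel of dimension $r$ therefore contains a vector with $\Delta\ge2r-1$. We conclude that $r\le2$ always, and that $r\le1$ when $D$ has constant sign.

The symmetry $\mathcal C$ pairs nonzero eigenvalues, so $r$ is conserved modulo 2. At $t=0$ the off-diagonal blocks of $Q_{0,L}$ are the scalar Toeplitz operator with symbol $(m_i-z)/\epsilon$ and its adjoint. Its winding number gives $r=1$ for $|m_i|<1$ and $r=0$ for $|m_i|>1$. This proves Theorem 1(a) and (b), and shows that $r\in\{0,2\}$ in case (c).

### B. The crossings are linear

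Let $m_i>1>|m_f|$, and restrict $Q_t$ to the sites $j\ge1$. At $t=0$ the kernel contains $(0,(1-z/m_i)^{-1/2})$. It is one-dimensional, because only one site has been removed from an invertible operator. By Sec. II A it stays one-dimensional for all $t$.

Let $\phi$ span it. Then $\mathcal RQ_t\phi$ is also a zero mode, so the phase of $\phi$ can be chosen such that

$$Q_t\phi=\mathcal R\phi .\tag{S3}$$

This fixes the normalized $\phi$ up to sign, analytically in $(m_i,m_f,t)$. The vector $\mathcal C\phi$ also solves (S3), and continuity from $t=0$ gives $\mathcal C\phi=-\phi$. Hence $\phi=(iz\alpha(z),\beta(z))$, where $\alpha$ and $\beta$ have real Taylor coefficients.

*Crossings are exactly the zeros of $\beta(0)$.* If $\beta(0)=0$, then $\phi$ and $z\phi$ are zero modes on the sites $j\ge2$. Conversely, a two-dimensional kernel on $j\ge2$ contains a vector whose image under $Q_t$ vanishes at $j=1$. That vector is a multiple of $\phi$.

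At a crossing $\alpha(0)\ne0$, since otherwise $\Delta\ge5$. In the basis $\phi,z\phi$, the matrix of $\dot Q_t=-i[H_f,Q_t]$ has zero diagonal and off-diagonal entries of modulus $\alpha(0)^2$. The levels therefore cross with nonzero velocity.

Differentiating (S3) shows that $\phi'=\dot\phi+iH_f\phi$ also satisfies it. Since $\det Q_t=-1$, the function $W=\det[\phi,\phi']$ obeys $-W=\bar W$ on the circle. It is analytic in the disc, so it is constant. Define

$$f(z)=\det[\phi,H_f\phi]=z(1-m_fz)\alpha^2+(z-m_f)\beta^2 .$$

The identity $W(z)=W(0)$ then reads

$$\beta\dot\alpha-\alpha\dot\beta=\frac{f(z)-f(0)}{z}.\tag{S4}$$

At $z=0$, the angle $\vartheta=\arg[\beta(0)+i\alpha(0)]$ obeys

$$\dot\vartheta=1-\frac{2m_f\,\beta(0)\,\partial_z\beta(0)}{\alpha(0)^2+\beta(0)^2}.\tag{S5}$$

So $\dot\vartheta=1$ at every crossing. The zeros of $\beta(0)$ are thus simple and depend analytically on the masses.

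For $m_f=0$ we have $\beta+i\alpha\propto e^{it}(1-z/m_i)^{-1/2}$, and $t_n=t_n^L=(n-\frac12)\pi$. Substituting this into (S5) gives

$$\dot\vartheta=1-\frac{m_f}{m_i}\cos^2t+O(m_f^2),\qquad t_n=\big(n-\tfrac12\big)\pi\Big(1+\frac{m_f}{2m_i}\Big)+O(m_f^2).$$

At a Loschmidt time, the zero $k_0=k_*$ is simple and has velocity

$$\dot k_0=-\frac{E}{t\,\partial_kE-i\,\partial_k(D/\epsilon E)} .$$

Its imaginary part is nonzero, and has modulus 1 at $m_f=0$. Together with $1/E_*=1+m_f/m_i+O(m_f^2)$, this gives Eq. (7).

### C. The crossings never stop

Let $m_f\neq0$ and $c=\cos k_*$, so that $D=(m_i+m_f)(c-\cos k)$. By (S3), $\operatorname{Re}f=-|\phi|^2D/\epsilon$ on the circle. For real $|x|<1$, Poisson's formula gives

$$\frac{1-2cx+x^2}{1-x^2}f(x)=f(0)+\int_k\frac{x\,\varrho(k)}{1-2x\cos k+x^2},\tag{S6}$$

where

$$\varrho=2(\cos k-c)\operatorname{Re}f=\frac{m_i+m_f}{2m_i}|q\phi|^2,\qquad q=\frac{1-2cz+z^2}{\sqrt{1-z/m_i}} .$$

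The right side of (S6) has positive derivative, so $f$ has at most one zero in $(-1,1)$, and that zero is simple. In particular, $\alpha_*=\alpha(m_f)$ and $\beta_*=\beta(m_f)$ never vanish together.

Set $x=m_f$ in (S6). Subharmonicity of $|q\alpha|^2+|q\beta|^2$ gives

$$E_*^2\alpha_*^2+\beta(0)^2=\int_k\frac{\varrho}{E^2}\ge\frac{m_i+m_f}{2m_i}\,\frac{q(m_f)^2}{1-m_f^2}\,(\alpha_*^2+\beta_*^2)=\frac{E_*^2}{2}(\alpha_*^2+\beta_*^2).$$

By (S4), the angle $\Theta=\arg(\beta_*+i\alpha_*)$ starts at zero and satisfies

$$\dot\Theta=\frac{(1-m_f^2)\alpha_*^2+\beta(0)^2}{\alpha_*^2+\beta_*^2}\ge\tfrac12\min(E_*^2,1-m_f^2).$$

When $\Theta=n\pi$ we have $f(m_f)=0$. Then (S6) gives $f(x)/m_f<0$ for $x$ between $0$ (included) and $m_f$, which forces $\beta(x)\ne0$ there. Hence $\beta(0)$ has the sign of $\beta_*$, which is $(-1)^n$. A crossing occurs each time $\Theta$ advances from $(n-1)\pi$ to $n\pi$. This completes the proof of Theorem 1. ∎

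## III. The selection rule

In Secs. III–V we take $m_i>1>|m_f|$ and $t\notin\{t_n,t_n^L\}$, so that $X_L$ is Fredholm. Its kernel is invariant under $S_{0,L}$ and equals $N\oplus\mathcal CN$, where

$$N=\{v:\ S_{0,L}v=v,\ S_{t,L}v=-v\},\qquad d=\dim N .$$

The parity of $d$ is the known index of a pair of complex structures [15]. We show that

$$d\equiv\nu\pmod2.\tag{S7}$$

*Between crossings.* Put $Y=(S_0-S_t)/2$. Then $X^2+Y^2=1$ and $XY=-YX$, and both $iX$ and $iY$ commute with $\mathcal C$. On the $\mathcal C$-real part of an eigenspace of $X^2$ with eigenvalue in $(0,1)$, they generate the quaternions. Such eigenvalues therefore have multiplicity divisible by four, on the half-line and on the interval. Consequently, $d$ modulo 2 is constant under norm-continuous Fredholm deformations.

*At a crossing.* Suppose that $t_n$ is not a Loschmidt time. The spaces $V=\{S_{0,L}=1\}$ and $\{S_{t,L}=-1\}$ are each their own annihilator for the symmetric form $\langle\mathcal Cx,y\rangle$. By Sec. II B, the second changes from $U\oplus\mathbb Ce$ to $U\oplus\mathbb C\,\mathcal Ce$, where $e$ and $\mathcal Ce$ are the crossing modes.

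Consider the image of $V\cap(U\oplus\mathbb Ce\oplus\mathbb C\,\mathcal Ce)$ in the plane spanned by $e$ and $\mathcal Ce$. The Fredholm property makes $V+U$ closed, so this image is its own annihilator in the plane. It is thus one of the two null lines $\mathbb Ce$ and $\mathbb C\,\mathcal Ce$. Hence $d$ changes by exactly one.

It follows that $d-\nu$ has constant parity on each connected region $t_j^L<t<t_{j+1}^L$ of parameter space. That region contains the point $m_f=0$, $t=j\pi$, where $b_t=b_0$ and $d=\nu=0$. The region $0\le t<t_1^L$ contains $t=0$. This proves (S7).

## IV. Decay rate of the echo

### A. Localization of the boundary modes

Let $v\in N$. For either time $\tau\in\{0,t\}$ we have $BG_Lv=v+w$, where $w=\chi_<bG_Lv$. Multiplying by $G$ and integrating over $s$ gives

$$S_{\tau,L}v=Q_\tau v+h_\tau,\qquad h_\tau=\frac1\pi\int Gw\,ds,$$

and $h_\tau$ is analytic for $1<|z|<m_i$. Therefore

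$$(1-Q_0)v=h_0,\qquad(1+Q_t)v=-h_t,\qquad 2av=-h_0-h_t .$$

So $v(z)$ continues meromorphically to $|z|<m_i$. The leading coefficient $r$ at a pole obeys $Q_0r=r=-Q_tr$. Such an $r$ exists exactly when $\operatorname{tr}[\frac12(1+Q_0)e^{iH_ft}]=\mathcal L$ vanishes. Thus $v_n=O(e^{-\gamma n})$ for every $\gamma<\kappa$.

By (S2), $X_\ell$ is $O(e^{-\gamma\ell})$ on the $4d$ truncated boundary modes. Lemma 1 now yields

$$\Gamma\ge\lambda+4d\kappa,\qquad\text{and}\quad\Gamma=\lambda\ \text{ if } d=0.\tag{S8}$$

With (S7), this proves the inequality in Theorem 2.

### B. The tunnelling amplitude

Let $d=1$. By the fourfold degeneracy of Sec. III, the four small eigenvalues share one modulus $\delta_\ell$. Let $u=z^{\ell-1}\mathcal Rv$ be the mirror image of $v$ at the right end, and put $J_\ell=\langle\chi u,X_\ell\chi v\rangle$. The other eigenvalues contribute $O(\|X_\ell\chi u\|\,\|X_\ell\chi v\|)$ to $J_\ell$. For normalized $v$, this gives

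$$\delta_\ell\ge|J_\ell|-O(e^{-2\gamma\ell}).\tag{S9}$$

To evaluate $J_\ell$, put $x=\chi G_Lv$ and $y=\chi G_R^\dagger u$. By (S1), the residuals $\rho=\chi v-B_\ell x$ and $\rho'=\chi u-B_\ell^\dagger y$ are $O(e^{-\gamma\ell}/(1+|s|))$. Then

$$\begin{aligned}\langle u,G_\ell v\rangle&=\langle u,x\rangle+\langle y,v\rangle-\langle y,Bx\rangle+\langle\rho',G_\ell\rho\rangle\\&=\langle G_R^\dagger u,BG_Lv\rangle+O\big(e^{-2\gamma\ell}/(1+s^2)\big).\end{aligned}$$

With $w'=\chi_>bG_R^\dagger u$, the main term equals

$$\langle u+w',G(v+w)\rangle=\langle u,G_Lv\rangle+\langle G_R^\dagger u,v\rangle-\langle u,Gv\rangle+\langle w',Gw\rangle .$$

After integration over $s$, the first two terms cancel, because $v$ and $u$ have opposite eigenvalues of $S_{\tau,L}$ and $S_{\tau,R}$. Averaging over $\tau=0,t$, we obtain

$$J_\ell=[z^{\ell-1}]F+O(e^{-2\gamma\ell}),\qquad F(z)=\det[v,av]+F_1(z).\tag{S10}$$

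The bracket denotes a Laurent coefficient just outside the unit circle. The function $F_1$ comes from the terms $\langle w',Gw\rangle$. It is independent of $\ell$ and analytic for $1<|z|<m_i$.

At $T=0$ we have $G=(Q_\tau+is)/(1+s^2)$ and $\langle w',w\rangle=0$. We may then take $\epsilon F_1$ to be analytic in all of $1<|z|<\infty$.

Choose $2\gamma>\kappa$. By (S8)–(S10) and the Cauchy–Hadamard formula,

$$\Gamma=\lambda+4\kappa\quad\text{if } d=1\text{ and }F\text{ is singular somewhere on }|z|=e^{\kappa}.\tag{S11}$$

If that singularity is a single pole or algebraic branch point, Darboux's method gives $|J_\ell|\sim C\ell^pe^{-\kappa\ell}$ with $C\neq0$. The lower limit is then a limit.

Finally, *a pole of $v$ at a simple zero $z_0$ of $\mathcal L$ is a pole of $F$.* A common zero of $\mathcal L$ and $\mathcal L^-$ requires $D=0$, and so lies on the unit circle. Hence $\det a$ has a simple zero at $z_0$. The matrix $a(z_0)$ is nilpotent, and the residue $r$ of $v$ spans both its kernel and its range. The residue of $F$ is therefore $\det[r,a'r]$.

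Choose $\tilde r$ with $\det[r,\tilde r]=1$. Then $0\neq(\det a)'=\det[a'r,a\tilde r]$, and $a\tilde r$ is a multiple of $r$. So the residue is nonzero.

## V. Absence of accidental boundary modes

It remains to show that generically $d=\nu$ and the poles of $v$ are present. This is not automatic, because the critical surfaces cut parameter space into many regions. We continue analytically from any region to a solvable point. Throughout this section $T=0$.

### A. Zeros of the Loschmidt amplitude

We use $\zeta=\epsilon$ as a coordinate. The connected set $\Sigma=\mathbb C\setminus\operatorname{spec}H_i$ is a double cover of $|z|>1$, branched at $z=m_i$. The physical sheet is $\operatorname{Re}\zeta>0$. Since $E^2$ and $D$ are linear in $\zeta^2$, the function $\zeta\mathcal L$ is entire. For real $t$, its zeros are symmetric under $\zeta\to-\bar\zeta$. They have three further properties.

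**(a)** For $m_f\neq0$ and $t\neq0$ there are infinitely many zeros, and none escapes to infinity along a compact parameter path. Indeed, the zeros solve $e^{2iEt}=(D-\zeta E)/(D+\zeta E)$. The right side is analytic and nonzero at $\zeta=\infty$, because $(D/\zeta E)^2\to(m_i+m_f)^2/4m_im_f\ne1$. Large zeros therefore satisfy $Et=j\pi+O(1)$, with a conserved integer $j$.

**(b)** Multiple zeros in a bounded set occur only at isolated complex values of $t$. As a function of $t$, $\zeta\mathcal L$ is a nonzero solution of $\ddot y=-E^2y$, so $\partial_t(\zeta\mathcal L)\neq0$ at each zero. A multiple zero persisting as $t$ varies would make this derivative vanish.

**(c)** For small $\operatorname{Im}t\ne0$, a given bounded part of the imaginary axis contains no zero. On that axis $D<0$ and $E^2$ is real, and a zero requires $\tan(Et)/E$ to be real. This forces $\operatorname{Im}t=0$ for real $E$, and $\operatorname{Im}t\in\frac{\pi}{2|E|}\mathbb Z$ for imaginary $E$.

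### B. An auxiliary problem

For $v\in N$, define two vectors supported on $n<0$:

$$g_0=\chi_<Q_0(1+Q_{0,L})^{-1}v,\qquad g_t=-\chi_<Q_t(1-Q_{t,L})^{-1}v .$$

The inverses act on the spectral subspaces containing $v$, where they are bounded. From $Q^2=1$ we get $Q_<\chi_<Q\chi_L=-\chi_<Q\chi_LQ_L$. It follows that $(v,g_0,g_t)$ solves the following system with $y=0$:

$$\begin{gathered}(1-Q_0)(v+g_0-y)=0,\qquad(1+Q_t)(v+g_t-y)=0,\\ S_{0,<}\,g_0=-g_0,\qquad S_{t,<}\,g_t=g_t .\end{gathered}\tag{S12}$$

In general, $v$ is square summable on $n\geq0$, and $g_0,g_t,y$ are square summable on $n<0$. With $g=g_0-g_t$, every solution satisfies

$$v+g_0-y=\frac{(1+Q_0)(1+Q_t)}{4\mathcal L\mathcal L^-}\,g.\tag{S13}$$

The matrix in (S13) projects onto $\{Q_0=1\}$ along $\{Q_t=-1\}$. Away from $\zeta=0$ it is singular only where these lines coincide, that is, where $\mathcal L=0$. Thus $v$ is meromorphic on $\Sigma$. At a simple zero $\zeta\ne0$, it is regular exactly when $g(z)$ is an eigenvector of $H_i(z)$ with eigenvalue $\zeta$, or vanishes.

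Let $e_{-1}$ be the unit vector on the last site of the left half-line, and put $y_\zeta=(H_{i,<}-\zeta)^{-1}e_{-1}$. This is the Bloch wave of energy $\zeta$ that decays to the left. It is defined on all of $\Sigma$, because the trivial chain has no edge state. Since $\sigma_zy_\zeta$ is the corresponding wave of energy $-\zeta$, the regularity condition reads $y_\zeta^{\mathsf T}\sigma_zg=0$.

For a finite set $Z$ of zeros, let $\mathcal Y(Z)=\operatorname{span}\{y_\zeta:\zeta\in Z\}$. We define **problem $\mathsf P(Z)$** as the system (S12) together with

$$y\in\mathcal Y(Z),\qquad \tilde y^{\mathsf T}\sigma_zg=0\quad\text{for all }\tilde y\in\mathcal Y(Z).$$

We call it *solvable* if it has a nonzero solution. If $d>0$, then $\mathsf P(\emptyset)$ is solvable. If some nonzero $v\in N$ is regular at a simple zero $\zeta$, then $\mathsf P(\{\zeta\})$ is solvable.

Up to compact terms, $\mathsf P(Z)$ consists of Toeplitz operators on the two half-lines. Their symbols are injective when $\mathcal L\neq0$ on the unit circle, so the problem is semi-Fredholm. Away from the $t_n$, it is holomorphic in the parameters near real values, with $S_{\tau,<}$ defined by Riesz projections. Solvability on an open set therefore persists under analytic continuation, as long as the zeros in $Z$ stay simple and no zero meets the unit circle.

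### C. Passing a Loschmidt time

*When a simple zero $\zeta$ crosses the positive band, solvability on an open set persists, with $\zeta$ added to $Z$ if it was absent and removed if it was present.*

Put $Z'=Z\setminus\{\zeta\}$. Choose $\eta>0$ so small that $\zeta$ is the only zero on the physical sheet with $|\ln|z||\le\eta$. There are two Bloch waves $\psi$ of energy $\zeta$. Both are analytic through the crossing, and both obey $Q_0\psi=\psi=-Q_t\psi$.

Fix one of them, and pose $\mathsf P(Z')$ with the modified unknown $v=c\chi_L\psi+v'$, where $e^{\eta n}v'_n$ is square summable. This problem is semi-Fredholm and holomorphic through the crossing. It has a different meaning on the two sides.

- Where $\psi$ decays to the right, (S13) shows that it is equivalent to $\mathsf P(Z')$.
- Where $\psi$ grows to the right, subtract $c\psi$ inside both brackets of (S12). This replaces $v$ by $v'$ and adds $c\chi_<\psi\propto y_\zeta$ to $y$. The fast decay of $v'$ is equivalent to regularity at $\zeta$. The problem is thus equivalent to $\mathsf P(Z'\cup\{\zeta\})$.

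The two choices of $\psi$ give the two directions of the claim.

### D. The flat-band point

*For large fixed $m_i$ and parameters near $m_f=0$, $t=n\pi$, the problem $\mathsf P(Z)$ is not solvable for any $Z$ of a given even size $2p$.*

At the point itself $Q_t=Q_0$. Add the first two equations of (S12) and project on $n<0$. This gives

$$2y=(1+|Q_{0,<}|)(g_0+g_t),\qquad g=-\frac{2S_{0,<}}{1+|Q_{0,<}|}\,y.\tag{S14}$$

As $m_i\to\infty$, the second relation tends in norm to $g=-\sigma_xy$.

We now find the limit of $\mathcal Y(Z)$. By partial fractions,

$$\mathcal Y(Z)=\Big\{P(H_{i,<})\prod_{\zeta\in Z}(H_{i,<}-\zeta)^{-1}e_{-1}:\ \deg P<2p\Big\}.$$

At the flat-band point $\zeta\mathcal L=\pm\zeta$. As we approach it, one zero tends to $0$ and all others tend to infinity. There are two possibilities.

- All of $Z$ tends to infinity. Then $\mathcal Y(Z)$ tends to the space of the last $2p$ sites.
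- One member of $Z$ tends to $0$. Then the limit is spanned by the last $2p-1$ sites and by $y_0$, which has amplitude $m_i^{-r}$ on site $-2r$ and vanishes on odd sites. As $m_i\to\infty$, this space also tends to that of the last $2p$ sites.

The last $2p$ sites form $p$ whole cells, on which the form $\tilde y^{\mathsf T}\sigma_z\sigma_xy$ is nondegenerate. For $m_i$ above a threshold independent of $p$, the constraints therefore force $y=0$.

Since $g_0\perp g_t$, Eq. (S14) gives $g_0=g_t=0$, and then $v=0$. Injectivity is stable under small perturbations, which proves the claim.

### E. Proof of Theorem 2 in case (c) at $T=0$

**Lemma 2.** *For almost all parameters, $d=\nu$. If $\nu=1$, then in addition $v$ has a pole at every zero $\zeta\neq0$ with $\operatorname{Re}\zeta\ge0$.*

*Proof.* By (b) we may assume that all zeros are simple. Take $Z=\emptyset$ if $\nu=0$, and $Z=\{\zeta\}$ if $\nu=1$. Suppose that $\mathsf P(Z)$ is solvable on an open set of parameters, lying in a region $t_n<t<t_{n+1}$ (with $t_0=0$).

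By Theorem 1, we can join a point of this set to the flat-band point of Sec. V D by a path within that region. We choose the path with $m_f\ne0$ until its end, and crossing the Loschmidt surfaces transversally and finitely often. We stop it just before its end.

Now shift the path by a small imaginary time $i\delta$. If $\zeta$ starts on the imaginary axis, $\partial_t\zeta$ is imaginary and nonzero, and we choose the sign of $\delta$ that moves $\zeta$ to the right. By (b), a further small deformation avoids multiple zeros.

By (a) and (c), the members of $Z$ stay bounded and remain in $\operatorname{Re}\zeta>0$. They can therefore meet only the positive band, and Sec. V C carries solvability to the end of the path.

Each Loschmidt surface changes the parity of both $|Z|$ and $\nu$. At the end of the path $\nu=0$, so $|Z|$ is even. It is also at most one more than the number of surfaces crossed. This contradicts Sec. V D.

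Hence $\mathsf P(Z)$ is solvable only on a null set. For $\nu=0$ this gives $d=0$. For $\nu=1$, every nonzero $v\in N$ has a pole at $\zeta$, and such a $\zeta$ exists by (a). The residues lie on one line, so $d\le1$, and (S7) gives $d=1$. ∎

For $\nu=0$, Eq. (5) now follows from (S8). For $\nu=1$ and $\kappa<\ln m_i$, the function $F$ has a pole on $|z|=e^\kappa$, and (S11) applies.

Finally, let $\nu=1$ and $\kappa=\ln m_i$. The function $F$ is meromorphic on $\Sigma$. If it were analytic in $z$ at $z=m_i$, it would be even in $\zeta$ near $0$, and hence on all of $\Sigma$. But $F$ has a pole at a zero $\zeta$ as in Lemma 2. It is regular at $-\zeta$, because $\mathcal L(-\zeta)=\mathcal L^-(\zeta)\ne0$. So $F$ is singular at $z=m_i$, and (S11) applies again. ∎

## VI. Finite temperature and the remaining quenches

*Case (c) at $T>0$.* Fix parameters for which Lemma 2 holds. The operator $X_L$ is analytic in $T>0$. It is norm continuous as $T\to0$, because $\tanh(\epsilon/2T)\to1$ uniformly on closed subannuli. Hence $d\le\nu$ for small $T$, and so for almost every $T$. Equation (S7) then gives $d=\nu$.

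If $\nu=1$ and $\kappa<\ln m_i$, apply the same argument on the space with weight $e^{\eta n}$, with $\eta$ slightly above $\kappa$. There $X_L$ is Fredholm, and it is injective at $T=0$ by Lemma 2. It is therefore injective for almost every $T$. So $v$ keeps a pole on $|z|=e^\kappa$, and (S11) applies.

*Case (b).* There are no critical times of either kind. The Fredholm operator $X_L$ is analytic in $t$ and invertible at $t=0$. It is thus invertible at all but isolated times, and Lemma 1 gives $\Gamma=\lambda$.

*Case (a).* Let $\tilde S_{t,\ell}$ be the sign of $b_{t,\ell}$, with the value zero on the two midgap modes. The state $\mathbb P_t/4$ is Gaussian, with correlation matrix $(1-\tilde S_{t,\ell})/2$ up to transposition. The overlap formula for Gaussian states gives

$$|\mathcal E|^2=4\det O_\ell,\qquad O_\ell=\tfrac12(1+\tilde S_{0,\ell}\tilde S_{t,\ell}).$$

By Theorem 1(a) and Lemma 1, $\tilde S_{t,\ell}$ is a fixed continuous function of $b_{t,\ell}$ for large $\ell$. Polynomial approximation then shows that $O_\ell^\dagger O_\ell$ has the form required by Lemma 1, with symbol $a^2$. Hence $\Gamma=\lambda$ whenever $t\neq t_n^L$ and the half-line operator $O_L$ is injective.

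The kernel of $b_{t,L}$ always has dimension one, so $O_L$ is analytic in all parameters. Wherever $b_t=b_0$, we have $O_L\ge\frac12$. This happens at $t=0$. It also happens in the limit $|m_f|\to\infty$ with $|m_f|t=j\pi$, which is approached within the region $t_j^L<t<t_{j+1}^L$.

Every connected region between Loschmidt times thus contains points where $O_L$ is injective. It is therefore injective almost everywhere, at every temperature. This completes the proof of Theorem 2. ∎
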